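\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\rm T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{A closed form for Jacobian reconstruction without structural zeros
and its application to forecasting transitions in network dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The closed form of Barter, Brechtel, Drossel and Gross recovers the Jacobian of a
system of $N$ variables from its covariance matrix. It requires the noise and the
positions of at least $N(N-1)/2$ zeros of the Jacobian to be known. We show that
the parameter drift that carries a system toward a transition can replace both
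pieces of knowledge. Suppose that the Jacobian and the intensities of uncorrelated
noise depend affinely on a parameter, and that some node influences all others,
directly or indirectly. Then, for almost all such systems, four covariance matrices
determine the Jacobian, the network and the noise in closed form, up to the unit of
time. They therefore also determine the location and type of the coming
instability. This holds for every $N\ge2$ and at any density of links, and three
matrices never suffice for the reconstruction. We also find the optimal number of
matrices for polynomial drift and for unknown correlated noise, and an exact
criterion for drift in several parameters. In a meta-foodweb of identical patches
a single covariance matrix is enough.
\end{abstract}

\section{Introduction}
Lakes, power grids and metabolic networks can lose stability abruptly after a long
period of gradual change \cite{scheffer}. Whether and how this happens is governed
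by the Jacobian of the steady state. Equal-time covariances are an attractive
source of information on this matrix, because they can be estimated from snapshots
taken far apart in time.

A covariance matrix supplies $N(N+1)/2$ linear equations for the $N^2$ entries of
the Jacobian \cite{steuer}. Barter et al.\ \cite{barter} filled the gap with at
least $N(N-1)/2$ known zeros, solved the resulting system in closed form for given
noise, and used the leading eigenvalue as a warning signal. They also suggested
that further knowledge of a system could be put to use in the reconstruction.

Later work has shown how much depends on the position of the zeros. For known
uncorrelated noise, Dettling et al.\ \cite{dettling} proved that reconstruction is
unique for all Jacobians on a given network exactly when no link is reciprocal.
They also found networks with enough zeros for which it always fails. Garcez
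Vicente and Salehkaleybar \cite{vicente} proved generic uniqueness when reciprocal
links are disjoint and each has a suitable neighbour of its own. These results
require a known network and known noise. They do not cover food webs or dispersal
networks, in which reciprocal links are the rule.

Other authors bring in additional data. Recke and Hansen \cite{recke} identify the
Jacobian and the noise generically, up to scale, from a higher cumulant, provided
that the noise is non-Gaussian and its cumulants are diagonal. Salehkaleybar
\cite{saleh} uses means and covariances after experiments that cut off all inputs
to a chosen node. He assumes uncorrelated noise, a network with a single root
component, and rank conditions whose genericity he leaves open. In metabolomics,
Jacobians under different conditions are compared using a known network
\cite{naegele}. In the early warning literature, changing noise has been separated
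from changing stability with time-resolved data \cite{morr}, and transitions have
been forecast by extrapolating the variance \cite{masuda}.

The present paper uses only data that early warning studies already collect, namely
covariances in several observation windows along a slow drift. Rather than
reconstructing each window separately, we solve for the whole drifting Jacobian at
once. We prove that this works without known zeros, known noise, interventions or
non-Gaussian fluctuations, and we determine how many windows it takes. The price is
a different assumption: the dependence on the drifting parameter must have a given
form, such as a polynomial of given degree, with unknown coefficients. The paper is
entirely analytical, and the proofs are in the appendices.

\section{Mathematical Background}
Small fluctuations $\xi\in\R^N$ around a stable steady state are described by
$d\xi=J\xi\,dt+\sqrt{2D}\,dW$. Here $J$ is the Jacobian and $D$ is the positive
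definite fluctuation matrix. Throughout, $N\ge2$. The entry $J_{jl}$ represents the
link from node $l$ to node $j$. The stationary covariance $\Gamma$ is the unique
solution of
\begin{equation}\label{eq:lyap}
J\Gamma+\Gamma J^\T=-2D .
\end{equation}
Conversely, by Lyapunov's theorem, any $J$ that satisfies Eq.~\eqref{eq:lyap} with
positive definite $\Gamma$ and $D$ is stable.

Equation~\eqref{eq:lyap} leaves two things open. First, multiplying $J$ and $D$ by
the same positive number changes only the unit of time, which equal-time data
cannot reveal. Second, even for given $D$, every matrix $(-D+S)\Gamma^{-1}$ with
$S^\T=-S$ is a solution. The structural zeros in \cite{barter} serve to fix $S$.

We now observe the system in $k$ windows, at distinct parameter values
$p_1,\dots,p_k$, and assume that Eq.~\eqref{eq:lyap} holds in each. A quantity that
varies between windows is regarded as a vector in $\R^k$. Products and quotients of
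such vectors are taken window by window. We write $\cP_r$ for the polynomials in
$p$ of degree less than $r$, with $\cP_0=\{0\}$. For $r\le k$ we identify them with
their values in the windows. Thus $\cP_1$ describes constant entries and $\cP_2$
describes affine drift.

\section{Jacobian Reconstruction}\label{sec:method}
An \emph{ansatz} assigns a linear space, such as $\cP_r$, to each entry of the
Jacobian and of the symmetric fluctuation matrix. We assume that the true pair
$(J,D)$ lies in the ansatz. Let $\cK(\Gamma)$ be the space of all pairs
$(X,\Delta)$ in the ansatz such that
\begin{equation}\label{eq:system}
X\Gamma+\Gamma X^\T+2\Delta=0\qquad\text{in every window.}
\end{equation}
We call the system \emph{reconstructible} if $\cK(\Gamma)$ consists only of the
multiples of $(J,D)$. Otherwise, adding a small element of $\cK(\Gamma)$ to $(J,D)$
gives a different stable system with the same covariances. Treating the Jacobian
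and the noise together as a null vector follows \cite{recke,saleh}.

Counting equations does not settle reconstructibility. Consider two uncoupled
variables with $J=-{\rm diag}(x_1,x_2)$ and $D=I$, and let $\Delta$ be diagonal.
The off-diagonal part of Eq.~\eqref{eq:system} is $X_{12}/x_2+X_{21}/x_1=0$. It is
solved by $X_{12}=x_2$, $X_{21}=-x_1$, however many windows there are. The
information must therefore come from the interplay of drift and coupling.

The reconstruction proceeds as follows.
\begin{enumerate}
\item Compute the covariance $\Gamma_i$ in each window $i$, and form the matrix
$B_i=\Gamma_i\otimes I+(I\otimes\Gamma_i)\Pi$ of \cite{barter}. Here
$\Pi\,{\rm vec}(X)={\rm vec}(X^\T)$.
\item Collect the unknown coefficients of the ansatz in a vector $\theta$. Stack the
equations $B_i\,{\rm vec}\,X(p_i)+2\,{\rm vec}\,\Delta(p_i)=0$ into $M\theta=0$.
\item Fix the unit of time by $\tr\Delta(p_1)=1$, written as $u^\T\theta=1$.
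\item Compute
\begin{equation}\label{eq:closed}
\theta=(M^\T M+uu^\T)^{-1}u .
\end{equation}
\item Read off $J(p)$ and find the first value of $p$ at which an eigenvalue reaches
the imaginary axis.
\end{enumerate}
The matrix in Eq.~\eqref{eq:closed} is invertible exactly when $\ker M$ meets
$u^\perp$ only in zero, that is, when the system is reconstructible. The formula
then returns the true coefficients.

Let $\sigma^2$ be the smallest eigenvalue of $M^\T M+uu^\T$. Errors in the
covariances change $M$ to $M+E$, with $E$ linear in these errors. If $\|E\|<\sigma$,
the computed vector $\tilde\theta$ obeys
\begin{equation}\label{eq:error}
\|\tilde\theta-\theta\|\le\frac{\|E\theta\|}{\sigma-\|E\|}.
\end{equation}
Indeed, $\tilde\theta-\theta$ is the least squares solution for the matrix $M+E$
with the row $u^\T$ appended and right-hand side $(-E\theta,0)$. The singular values
of this matrix are at least $\sigma-\|E\|$. So the estimate converges at the same
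rate as the covariances.

\section{Application to a meta-foodweb model}\label{sec:foodweb}
The test system of \cite{barter} consists of identical food webs on a network of
patches with Laplacian $L$. At the homogeneous steady state its Jacobian is
$I\otimes P-L\otimes K$, where $P$ is the Jacobian of an isolated patch and $K$ is
the diagonal matrix of dispersal rates \cite{brechtel}. Let the fluctuation matrix
be $I\otimes D$, and let $\Gamma$ be the covariance of the whole system.

For a unit vector $w$ with $Lw=\kappa w$, put
$\Gamma_\kappa=(w^\T\otimes I)\Gamma(w\otimes I)$. We have
$(w^\T\otimes I)(I\otimes P-L\otimes K)=(P-\kappa K)(w^\T\otimes I)$. Hence
Eq.~\eqref{eq:lyap} projects to
\begin{equation}\label{eq:modes}
(P-\kappa K)\Gamma_\kappa+\Gamma_\kappa(P-\kappa K)^\T=-2D .
\end{equation}
Each distinct Laplacian eigenvalue therefore acts as a window, with an exactly
affine drift in the parameter $\kappa$. One covariance matrix contains all these
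windows, and the number of unknowns does not depend on the number of patches.

\section{Results}
Real Jacobians are often sparse, and many of their entries do not drift. A statement
about almost all dense matrices would say nothing about them. We therefore
distinguish the ansatz, which the observer chooses, from the class of the true
Jacobian, which the observer need not know.

Let $\cC$ be the space that the ansatz assigns to the diagonal entries of the
Jacobian. A linear space $\cF$ of Jacobians within the ansatz is \emph{rooted} if
the following holds for some spanning tree whose links point away from one node:
$\cF$ contains every Jacobian that has diagonal entries in $\cC$, constant entries
on the links of the tree, and zeros elsewhere.

For example, take any network in which some node reaches all others, such as a
connected food web or the complete network. Let the diagonal entries drift, and let
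each link be either constant or drifting. This gives a rooted space. Below,
Jacobians are stable and fluctuation matrices are positive definite in every window.
``Almost all'' means outside a proper algebraic subset.

\begin{theorem}[Uncorrelated noise]\label{thm:diag}
Let $m\ge2$, $1\le n\le m$ and $0\le m_{jl}\le m$. Use the ansatz $X_{ll}\in\cP_m$,
$X_{jl}\in\cP_{m_{jl}}$ for $j\ne l$, and $\Delta$ diagonal with entries in $\cP_n$.
\begin{itemize}
\item[(a)] Suppose that $k\ge m+n$ and $k\ge m_{jl}+m_{lj}$ for all $j\neq l$. Then,
for any distinct $p_1,\dots,p_k$, any $D$ in the ansatz and any rooted $\cF$, almost
all $J\in\cF$ are reconstructible. In particular, $2m$ windows always suffice.
\item[(b)] If $m_{jl}=n=m$ for all $j\ne l$ and $k<2m$, no system is reconstructible.
\end{itemize}
\end{theorem}

With $m_{jl}=n=m=2$ nothing is assumed about the network or the noise intensities,
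and exactly four windows are needed for every $N$. Known zeros, $m_{jl}=0$, can still
be used. They enter through a condition on each pair of nodes separately.

The noise need not even be uncorrelated.

\begin{theorem}[Correlated noise]\label{thm:corr}
Let $m\ge2$ and $1\le n\le m$. Let all entries of $X$ lie in $\cP_m$, and all entries
of the symmetric matrix $\Delta$ in $\cP_n$.
\begin{itemize}
\item[(a)] If $k\ge2m+n$ and $\cF$ is rooted, the system is reconstructible for
almost all $(p_1,\dots,p_k,D,J)$ with $J\in\cF$.
\item[(b)] If $k<2m+n$ and $N\ge2m$, no system is reconstructible.
\end{itemize}
\end{theorem}

For affine drift this means five windows if the noise is arbitrary but constant, and
six if it drifts too.

When several parameters drift, the placement of the windows matters as well as
their number. Let $\cC\subset\R^k$ be any space of dimension $m\ge2$ that contains
the constants and separates the windows, meaning that any two windows receive
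different values from some element of $\cC$. A set of $m$ windows is a \emph{basis}
if the values there determine an element of $\cC$.

\begin{theorem}[General drift]\label{thm:design}
Let all entries of $X$ lie in $\cC$, and let $\Delta$ be constant and diagonal.
\begin{itemize}
\item[(a)] If the windows contain two disjoint bases, then for any $D$ in the ansatz
and any rooted $\cF$, almost all $J\in\cF$ are reconstructible.
\item[(b)] If they do not and $N\ge2m-1$, no Jacobian is determined by the
covariances, even when $D$ is known.
\end{itemize}
\end{theorem}

For affine dependence on two parameters, a basis is a non-collinear triple. A
$2\times3$ grid of windows thus works, whereas any number of windows on a line plus
one off the line does not. For one parameter, part (b) shows that three windows fail
for $N\ge3$ even with known noise.

A positive factor in $J(p)$ does not affect stability. In all three theorems the
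covariances therefore determine the parameter values at which $J(p)$ loses
stability, the critical eigenvectors, and whether the critical eigenvalues are real
(fold type) or complex (Hopf type). If the noise is known, the drifting parameter
need not be measured at all.

\begin{corollary}[Unobserved driver]
Let $D$ be known, constant and diagonal, and let $\cF$ be rooted with entries in
$\cP_2$. Suppose that $J=J_0+pJ_1$ is observed at four distinct but unknown values
of $p$. For almost all $J\in\cF$, the four Jacobians are the only collinear ones that
fit the covariances. They are obtained from Eq.~\eqref{eq:closed}, rescaled to match
$D$, with $y_i=-\tr(D\Gamma_i^{-1})$ in place of $p_i$.
\end{corollary}
\begin{proof}
Multiplying Eq.~\eqref{eq:lyap} by $\Gamma^{-1}$ and taking the trace gives
$\tr J(p_i)=y_i$. For almost all $J$ we have $\tr J_1\ne0$. Then $y$ is an invertible
affine function of $p$ and defines the same space $\cP_2$. Any other collinear
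Jacobians that fit the data have the same distinct traces $y_i$, so they too are
affine in $y$. Theorem~\ref{thm:diag} now applies.
\end{proof}

The transition is then forecast as a critical value of the observable $y$. This also
covers $J_0+h(p)J_1$ with an unknown monotone function $h$.

\begin{corollary}[Meta-foodwebs]
In the model of Sec.~\ref{sec:foodweb}, let the patch network be known, connected and
not complete, and let $D$ be diagonal. For almost all $P$ and $K$ on any connected
food web, a single covariance matrix determines $P$, $K$ and $D$ up to a common
factor. The food web need not be known.
\end{corollary}
\begin{proof}
A connected graph of diameter $\delta$ has at least $\delta+1$ distinct Laplacian
eigenvalues, because $I,L,\dots,L^\delta$ are linearly independent. Here
$\delta\ge2$. Predator--prey links are reciprocal, so the families $P-\kappa K$ form
a rooted space. Apply Theorem~\ref{thm:diag} to Eq.~\eqref{eq:modes} with $m=2$,
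$n=m_{jl}=1$ and $k=3$.
\end{proof}

\section{Summary and discussion}
We have shown that a drifting Jacobian can be reconstructed in closed form without
the structural zeros and the fluctuation matrix required in \cite{barter}. Dense
networks and reciprocal links are no obstacle. The number of windows is independent
of the size of the system and is optimal in the cases stated. Because the result is
a function of the parameter, it predicts the transition as well as measuring the
present stability.

Some exceptional Jacobians must be excluded. Suppose that $D$ is constant and the
system obeys detailed balance, $J=-D\Gamma^{-1}$, in every window. Then $X=SD^{-1}J$,
$\Delta=0$ solves Eq.~\eqref{eq:system} for every constant skew matrix $S$. If no
zeros are imposed, such systems are not reconstructible from any number of windows.
For given data, $\sigma>0$ is the exact test.

Nor can ``rooted'' be weakened to ``connected''. Let $q>2k+1$ nodes without inputs,
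with decay rates $x_l$ and constant uncorrelated noise, feed a single hub. Put
$X_{jl}=S_{jl}x_l/D_{ll}$ on these $q$ nodes, with $S$ constant and skew, and set
$\Delta$ and all other entries of $X$ to zero. Only the $qk$ equations between these
nodes and the hub constrain the $q(q-1)/2$ entries of $S$. Hence a nonzero solution
exists.

Three limitations remain. The forecast is valid only as far as the assumed drift law
and the linearization hold. Our lower bounds concern the full Jacobian, so fewer
windows might suffice for particular features of it. Finally, we prove that
$\sigma>0$ but give no quantitative lower bound. Equation~\eqref{eq:error} therefore
does not show that the high data demand reported in \cite{barter} is reduced.
Placing the windows so as to make $\sigma$ large is a natural next problem.

\appendix

\section{Separation of time scales}\label{app:scales}
As in \cite{dettling,recke}, we establish a generic rank by exhibiting one point at
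which it is attained. We find this point in a limit in which each node is much
slower than its parent. The variables then become uncorrelated, but their variances
still reflect the coupling.

Number the nodes so that $1$ is the root and each other node $l$ has its tree parent
$\pi(l)<l$. Let $A$ be the lower triangular matrix with $A_{ll}=-x_l$,
$A_{l,\pi(l)}=c_l$ and zeros elsewhere. Here $x_l\in\cC$ is positive in every window
and $c_l$ is constant. With unit vectors $e_l$, define
\begin{equation}\label{eq:gamma}
v_1=e_1,\qquad v_l=e_l+\frac{c_l}{x_{\pi(l)}}\,v_{\pi(l)},\qquad
s_l=v_l^\T Dv_l,\qquad \gamma_l=\frac{s_l}{x_l}.
\end{equation}
Row $l$ of $A^{-1}$ is $-v_l^\T/x_l$, so $\gamma_l=x_l(A^{-1}DA^{-\T})_{ll}$.

Fix $h\in\{1,2\}$. Let $R={\rm diag}(\rho_l)$, with $\rho_l=1$ for $l\le h$ and
$\rho_l=\varepsilon^{l-h}$ for $l>h$. For $\varepsilon>0$ the Jacobian $AR$ lies in
$\cF$ and is stable. A subscript $0$ denotes the leading $h\times h$ block.

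\begin{lemma}\label{lem:limit}
Let $\Gamma$ be the covariance for $J=AR$. As $\varepsilon\to0$,
\[
R^{1/2}\Gamma R^{1/2}\to
\Gamma^\infty={\rm diag}(G,\gamma_{h+1},\dots,\gamma_N),
\qquad\text{where } A_0G+GA_0^\T=-2D_0 .
\]
For $h=1$ we have $G=\gamma_1$.
\end{lemma}
\begin{proof}
We work in one window. Put $W_{jl}=(\rho_j+\rho_l)\Gamma_{jl}$ and $U=R\Gamma$, so
that $U_{jl}=W_{jl}\,\rho_j/(\rho_j+\rho_l)$. Equation~\eqref{eq:lyap} reads
$AU+U^\T A^\T=-2D$. This is a square linear system for the symmetric matrix $W$, and
its coefficients converge as $\varepsilon\to0$. In the limit, $W\mapsto U$ is a
bijection onto the block upper triangular matrices with symmetric diagonal blocks of
sizes $h,1,\dots,1$.

The matrix $V=UA^{-\T}$ is then block upper triangular too, and the limiting system
is
\[
V+V^\T=-2A^{-1}DA^{-\T}.
\]
This fixes the blocks of $V$ above the diagonal. For $l>h$ we have
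$V_{ll}=-U_{ll}/x_l$, which gives $U_{ll}=\gamma_l$. The leading block is
$U_0A_0^{-\T}+A_0^{-1}U_0=-2A_0^{-1}D_0A_0^{-\T}$, whose only solution is $U_0=G$.
So the limiting system is nonsingular and $W$ converges to its solution.

The entries of $R^{1/2}\Gamma R^{1/2}$ are
$W_{jl}\sqrt{\rho_j\rho_l}/(\rho_j+\rho_l)$. They equal $U_{jl}$ within a diagonal
block and tend to zero elsewhere.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $\dim\cK(\Gamma^\infty)\le1$ for some $x_l$ and $c_l$, then almost all $J\in\cF$
are reconstructible for the given $D$ and windows. In the polynomial case the
conclusion also holds for almost all $(p_1,\dots,p_k,D,J)$.
\end{lemma}
\begin{proof}
Let $T=R^{1/2}$, which is diagonal and the same in all windows. The map
$(X,\Delta)\mapsto(TXT^{-1},T\Delta T)$ preserves the ansatz and carries
$\cK(\Gamma)$ onto $\cK(T\Gamma T)$. The dimension of a kernel is upper
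semicontinuous. By Lemma~\ref{lem:limit}, therefore, $\dim\cK(\Gamma)\le1$ for small
$\varepsilon$. Thus a minor of $M$ of order $\dim\theta-1$ is nonzero at $J=AR$. This
minor is a rational function of the system and of the $p_i$, so it is nonzero almost
everywhere.
\end{proof}

For $\Gamma^\infty$, Eq.~\eqref{eq:system} splits into finitely many subsystems with
disjoint unknowns. Each has a matrix that is rational in the parameters, and so
attains its maximal rank almost everywhere. We may therefore bound the rank of each
subsystem from below \emph{at a different parameter point}, even one at which some
$x_l$ is not positive. Since positive $x_l$ form a nonempty open set, all the bounds
then hold together at an admissible point.

\section{Uncorrelated noise}\label{app:diag}
\begin{lemma}\label{lem:poly}
Let $m\ge2$, $r\le m$, $r+r'\le k$ and $\nu\in\{1,2\}$, and let
$\alpha,\beta\in\R^k$ be positive. For almost all
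$(a,b,\tau)\in\cP_m\times\cP_m\times\R$, the equation
\[
\omega g+bf=0,\qquad \omega=(\alpha a^2+\tau\beta)/a^\nu,
\]
has no nonzero solution $(g,f)\in\cP_r\times\cP_{r'}$.
\end{lemma}
\begin{proof}
One triple $(a,b,\tau)$ suffices. If $r=0$, take $b=1$. Otherwise take
$b=\prod_{i<r}(p-p_i)$ and $F=\{r,\dots,k\}$. Since $|F|>r'$, there is a nonzero
functional $\psi(f)=\sum_{i\in F}\psi_if_i$ that vanishes on $\cP_{r'}$.

For $a=p-z$, the coefficient of $\tau$ in $\psi(\omega)$ is
$\sum_{i\in F}\psi_i\beta_i/(p_i-z)^\nu$. As a function of $z$ it has a pole, so it
is not identically zero. We can thus choose $z<\min_ip_i$ and $\tau>0$ with
$\psi(\omega)\ne0$. Then $\omega$ is positive.

In any solution $g$ vanishes at $p_1,\dots,p_{r-1}$, so $g=\lambda b$. On $F$ we get
$f=-\lambda\omega$, and applying $\psi$ gives $\lambda=0$. Hence $g=0$, and $f$
vanishes on $F$, which forces $f=0$.
\end{proof}

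\begin{proof}[Proof of Theorem~\ref{thm:diag}]
(a) Take $h=1$. For the diagonal matrix $\Gamma^\infty$, Eq.~\eqref{eq:system} becomes
\begin{align}
X_{jl}\gamma_l+X_{lj}\gamma_j&=0\qquad(j<l),\label{eq:pair}\\
X_{ll}\gamma_l+\Delta_{ll}&=0 .\label{eq:single}
\end{align}
Fix $j<l$ and write $\pi=\pi(l)$. Set $c_t=0$ for $t\neq l$, and put $c_l^2=\tau$,
$x_j=x_\pi=a$ and $x_l=b$. This is consistent whether or not $j=\pi$. By
Eq.~\eqref{eq:gamma},
\begin{equation}\label{eq:special}
\gamma_j=\frac{D_{jj}}{a},\qquad
\gamma_l=\frac{D_{ll}a^2+\tau D_{\pi\pi}}{a^2b}.
\end{equation}
Multiplied by $ab/D_{jj}$, Eq.~\eqref{eq:pair} is the equation of
Lemma~\ref{lem:poly} with $\nu=1$, $r=m_{jl}$ and $r'=m_{lj}$. For $l\ge2$,
Eq.~\eqref{eq:single} multiplied by $b$ is the same equation with $\nu=2$, $r=m$ and
$r'=n$. So these subsystems generically have only the zero solution.

For $l=1$, Eq.~\eqref{eq:single} is equivalent to $X_{11}D_{11}+x_1\Delta_{11}=0$,
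which is polynomial in $x_1$. At $x_1=\prod_{i<m}(p-p_i)$ it forces
$X_{11}=\lambda x_1$. Then $\Delta_{11}=-\lambda D_{11}$ in the other $k-m+1\geq n$
windows, and hence everywhere. This subsystem thus generically has a one-dimensional
solution space, and Lemma~\ref{lem:reduce} applies.

(b) There are $mN(N+1)$ unknowns and at most $(2m-1)N(N+1)/2$ distinct equations.
Hence $\dim\cK(\Gamma)\ge N(N+1)/2\ge3$.
\end{proof}

\section{Correlated noise}\label{app:corr}
\begin{proof}[Proof of Theorem~\ref{thm:corr}]
(a) We take $h=2$ and count $D$ and the $p_i$ among the parameters. Up to $k$
linearly independent rational functions of $p$ remain independent when evaluated at
almost any $k$ points, as one sees by choosing the points one at a time. A scalar
equation with at most $k$ unknown coefficients may therefore be solved \emph{as an
identity in $p$}.

The freely chosen polynomials below are generic of degree $m-1\ge1$. An element of
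$\cP_m$ that is divisible by one of them is a constant multiple of it. We write
$x=x_1$, $y=x_2$, $q=x+y$ and $c=c_2$. For $D=I$,
\[
G=\begin{pmatrix}1/x & c/(xq)\\ c/(xq) & (xq+c^2)/(xyq)\end{pmatrix}.
\]
There are four kinds of subsystems.

\emph{The leading block.} Take $D=I$ and $c=1$. The two diagonal equations have
$2m+n$ unknowns each, and so hold as the identities
\[
X_{11}q+X_{12}+\Delta_{11}xq=0,\qquad
X_{21}y+X_{22}(xq+1)+\Delta_{22}xyq=0 .
\]
The first gives $X_{12}=\mu q$ and $X_{11}=-\mu-\Delta_{11}x$. Comparing degrees
shows that $\Delta_{11}$ is constant. In the second, $y$ is coprime to $xq+1$, so
$X_{22}=\lambda y$ and $X_{21}+\lambda=-(\lambda+\Delta_{22})xq$. Since
$\deg(xq)>m-1$, we get $X_{21}=\Delta_{22}=-\lambda$. The off-diagonal equation now
has $n+3\le k$ unknowns and reads
\[
-\frac{\mu}{xq}+\frac{\mu(xq+1)}{xy}-\frac{\Delta_{11}+\lambda}{q}+2\Delta_{12}=0 .
\]
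The poles at the roots of $y$ force $\mu=0$. Then $\Delta_{11}=-\lambda$ and
$\Delta_{12}=0$. The solution space is one-dimensional.

\emph{The leading block and a node $l\ge3$.} The subsystem is
$Gg+\gamma_lf+2\delta=0$, with $g=(X_{l1},X_{l2})^\T$, $f=(X_{1l},X_{2l})^\T$ and
$\delta=(\Delta_{1l},\Delta_{2l})^\T$. Take $D=I$, $c_l=1$, $c_2=\eta$, all other
$c_t=0$, and $y=\eta^2z-x$ with $z\in\cP_m$ generic. If $\pi(l)\ge3$, put
$x_{\pi(l)}=x$. As $\eta\to0$,
\[
\eta G\to\frac1{xz}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad s_l\to1+x^{-2}.
\]
After rescaling $g$ by $\eta$, the subsystem tends to two copies of the scalar
equation
\[
\frac{g}{xz}+\frac{f(1+x^{-2})}{x_l}+2\delta=0 .
\]
The poles at the roots of $x_l$ and $z$ give $f=\lambda x_l$ and $g=\mu z$. Then
$\mu/x+\lambda/x^2$ must be a polynomial, so $\mu=\lambda=0$ and $\delta=0$. The
limiting matrix has full column rank, and hence so does the matrix for small
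$\eta\ne0$.

\emph{Two nodes $3\le j<l$.} The subsystem is $gs_j/x_j+fs_l/x_l+2\delta=0$, with
$g=X_{lj}$, $f=X_{jl}$ and $\delta=\Delta_{jl}$. Take $c_j=c_l=1$ and all other
$c_t=0$. Let $D$ equal $I$ except for $D_{j,\pi(j)}=D_{\pi(j),j}=1/2$. Then
\[
s_j=1+x_{\pi(j)}^{-1}+x_{\pi(j)}^{-2},\qquad
s_l=\begin{cases}1+s_jx_j^{-2}&\text{if }\pi(l)=j,\\
1+x_{\pi(l)}^{-2}&\text{otherwise.}\end{cases}
\]
The poles at the roots of $x_l$ give $f=\lambda x_l$. If $\pi(l)=j$, the double
poles at the roots of $x_j$ give $\lambda=0$. In both cases the simple poles at these
roots then give $g=\mu x_j$.

It remains that $\mu s_j+\lambda s_l$ is a polynomial. If $\pi(l)=j$, then
$\lambda=0$ already, and so $\mu=0$. Otherwise
$\mu(x_{\pi(j)}^{-1}+x_{\pi(j)}^{-2})+\lambda x_{\pi(l)}^{-2}=0$. This forces
$\mu=\lambda=0$, whether or not the two parents coincide. Thus $g=f=\delta=0$.

\emph{A single node $l\ge3$.} Take $D=I$, $c_l=1$ and all other $c_t=0$. In
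$X_{ll}s_l/x_l+\Delta_{ll}=0$ we get $X_{ll}=\lambda x_l$. Since
$s_l=1+x_{\pi(l)}^{-2}$ is not a polynomial, $\lambda=0$ and $\Delta_{ll}=0$.

Altogether $\dim\cK(\Gamma^\infty)\le1$ at a generic point, and
Lemma~\ref{lem:reduce} applies.

(b) There are $mN^2+nN(N+1)/2$ unknowns and at most $(2m+n-1)N(N+1)/2$ distinct
equations. Hence $\dim\cK(\Gamma)\ge N(N-2m+1)/2\ge m\ge2$.
\end{proof}

\section{General drift}\label{app:design}
The next lemma replaces Lemma~\ref{lem:poly}. The rank computation at $\tau=0$ in its
proof is a case of the theorem on Hadamard products of two linear spaces
\cite{bernstein,antolini}, which generalizes a result of Lov\'asz and Yemini on planar
rigidity \cite{lovasz}. We include the argument for completeness.

\begin{lemma}\label{lem:matroid}
Let $0\ne V\subset H\subset\R^E$ be linear spaces. Suppose that $E$ is the disjoint
union of two bases $E_1,E_2$ of $V$, and that $H$ restricts onto $\R^2$ on every pair
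of elements of $E$. Then for almost all $(a,b,\tau)\in H\times H\times\R$ the map
\[
\Phi_\tau:V\times V\to\R^E,\qquad (g,f)\mapsto(a+\tau/a)g+bf,
\]
is invertible.
\end{lemma}
\begin{proof}
We use induction on $d=\dim V$. For $F\subset E$ let $r(F)$ be the dimension of the
restriction $V|_F$. Then $|F|=|F\cap E_1|+|F\cap E_2|\le2r(F)$.

\emph{Case 1: $|F|=2r(F)$ for some nonempty $F\ne E$.} The sets $F\cap E_1$ and
$F\cap E_2$ are then bases of $V|_F$. Let $V'$ consist of the elements of $V$ that
vanish on $F$, regarded as vectors in $\R^{E\setminus F}$. It has dimension $d-r(F)$,
and $E_1\setminus F$ and $E_2\setminus F$ are bases of it. The induction hypothesis
applies to $V|_F\subset H|_F$ and to $V'\subset H|_{E\setminus F}$. For almost all
$(a,b,\tau)$, an element of $\ker\Phi_\tau$ therefore vanishes first on $F$ and then
on $E\setminus F$.

\emph{Case 2: $d=1$.} Here $E=\{1,2\}$, and $\det\Phi_0$ is a nonzero multiple of
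$a_1b_2-a_2b_1$. This does not vanish identically on $H\times H$.

\emph{Case 3: $d\ge2$ and $|F|<2r(F)$ for all nonempty $F\ne E$.} One triple
$(a,b,\tau)$ suffices, and we look for it with $a,b\in V$. The kernel of $\Phi_0$
then contains $(b,-a)$, so the rows of $\Phi_0$ are dependent.

Let $F$ be a minimal set of rows that is dependent for all $a,b\in V$. For generic
$a,b$ these rows have rank $|F|-1$. They satisfy a relation $\psi\in\R^F$ that is
unique up to scale, has no zero entry, and can locally be chosen smooth in $(a,b)$.
Writing $\psi(f)=\sum_{i\in F}\psi_if_i$, we have $\psi(ag+bf)=0$ for all
$g,f\in V|_F$.

Now let $g,f\in V|_F$ satisfy $ag+bf=0$ at the given generic $a,b$. Differentiate the
relation with respect to $a$, and then $b$, in a direction $w\in V$, holding $g$ and
$f$ fixed. This gives $\psi(wg)=\psi(wf)=0$. Put $t=g/b=-f/a$. Then
$\psi(tbw)=\psi(taw)=0$ for all $w$, so $t\psi$ is also a relation among the rows. By
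uniqueness $t$ is constant. The rows in $F$ thus have rank $2r(F)-1$. Hence
$|F|=2r(F)$, and so $F=E$.

We conclude that for generic $a,b\in V$ the map $\Phi_0$ has corank one, with kernel
$(b,-a)$ and a left null vector $\psi$ without zero entries. Replacing $a$ by $a-zb$,
with $z\in\R$, changes neither the image $aV+bV$ nor $\psi$. Every pair in $E$ has
rank two, so the ratios $a_i/b_i$ are distinct for generic $a,b$. Therefore
\[
\psi\Big(\frac{b}{a-zb}\Big)=\sum_{i\in E}\frac{\psi_i}{a_i/b_i-z}
\]
is not identically zero in $z$. After such a replacement we may assume that $a$ has
no zero entry and $\psi(b/a)\ne0$. By Jacobi's formula, the derivative of
$\det\Phi_\tau$ at $\tau=0$ is a nonzero multiple of $\psi(b/a)$. So $\Phi_\tau$ is
invertible for small $\tau\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
(a) Take $h=1$ and let $E$ be the union of the two bases. Restriction to $E$ is
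injective on $\cC$. The space $V=H=\cC|_E$ satisfies the hypotheses of
Lemma~\ref{lem:matroid}, because $\cC$ contains the constants and separates windows.
Use the specialization \eqref{eq:special}. Since $D$ is constant, Eq.~\eqref{eq:pair}
becomes $\Phi_\tau(g,f)=0$ after $\tau$ and the unknowns are rescaled. So, at a
generic point, Eq.~\eqref{eq:pair} has only the zero solution for every $j<l$.

For $l\ge2$, Eq.~\eqref{eq:single} can be written as
$X_{ll}\gamma_l+(\Delta_{ll}x_1/D_{11})\gamma_1=0$. This is an instance of
Eq.~\eqref{eq:pair} with $j=1$, so $X_{ll}=0$ and $\Delta_{ll}=0$. For $l=1$ the
constant $\Delta_{11}$ determines $X_{11}$. Lemma~\ref{lem:reduce} applies.

(b) Edmonds' theorem \cite{edmonds} states that a matroid of rank $m$ on $k$ elements
has two disjoint bases if and only if $k-|F|\ge2(m-r(F))$ for every subset $F$. We
apply it with $r(F)=\dim\cC|_F$. There is then a set $F$ of windows with
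$k-|F|\le2d-1$, where $d=m-r(F)\ge1$.

Consider the traceless matrices $X$ whose entries lie in $\cC$ and vanish on $F$.
They form a space of dimension $d(N^2-1)$. In each window outside $F$, the symmetric
matrix $Y=X\Gamma+\Gamma X^\T$ satisfies $\tr(\Gamma^{-1}Y)=2\tr X=0$. So $Y=0$
imposes at most $N(N+1)/2-1$ conditions there. The solutions form a space of
dimension at least
\[
d(N^2-1)-(2d-1)\frac{(N-1)(N+2)}2=\frac{(N-1)(N+2-2d)}2>0,
\]
since $N\ge2m-1\ge2d-1$. For any such $X$, the Jacobian $J+X$ satisfies
Eq.~\eqref{eq:lyap} with the same $\Gamma$ and $D$ in every window.
\end{proof}

\end{document}
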